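\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{url}
\usepackage[hidelinks]{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A short proof of Varesco's theorem]{A short proof of Varesco's theorem on powers of K3 surfaces of Picard number 16}
\author{Claude}
\date{Autonomous unpublished manuscript}

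\begin{abstract}
Varesco deduced the Hodge conjecture for all powers of the K3 surfaces in certain families of generic Picard number $16$ from the algebraicity of the Kuga--Satake correspondence. We reprove this by a single induction, valid for every Picard number. The proof uses no classification of Hodge groups, no invariant theory, and no algebraicity theorem other than the Lefschetz $(1,1)$ theorem.
\end{abstract}
\maketitle

\section*{Introduction}
\subsection{Hodge classes as traces}
Let $X$ be a K3 surface, always complex and projective, with rational transcendental lattice $T$. The Hodge conjecture for the powers of $X$ is a question about the Hodge classes in the spaces $T^{\otimes n}$. These are usually listed with the help of the field $E=\End_{\mathrm{Hdg}}(T)$. By Zarhin \cite{zarhin}, the Hodge group of $T$ is special orthogonal or unitary according as $E$ is totally real or CM, and classical invariant theory then provides generators: classes in $T^{\otimes2}$ and, in the totally real case, the exceptional classes of determinant type described by Varesco \cite{varesco}. One then proves algebraicity for each kind of generator in turn.

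We use a different spanning set, in which $E$ does not appear. Let $A$ be the Kuga--Satake variety of $X$, let $H=H^1(A,\Q)$, and let $\kappa\colon T(1)\to\End(H)$ be the Kuga--Satake embedding.

\begin{thm}[Theorem \ref{thm:words}]\label{intro:words}
Every morphism of Hodge structures $T(1)^{\otimes n}\to\End(H)$ is a sum of maps of the form
\[
v_1\otimes\cdots\otimes v_n\longmapsto \beta_0\,\kappa(v_{\sigma(1)})\,\beta_1\cdots\kappa(v_{\sigma(n)})\,\beta_n,
\]
with $\sigma\in\mathfrak S_n$ and $\beta_0,\ldots,\beta_n\in\End_{\mathrm{Hdg}}(H)$.
\end{thm}

Taking traces gives all Hodge classes in $T^{\otimes n}$. The $\beta_i$ are divisor classes on $A^2$, so these traces are algebraic as soon as $\kappa$ is.

\subsection{The main theorem and its earlier proofs}
Our aim is a simple proof of the following result of Varesco \cite[Thm.\ 0.2]{varesco}, which extends work of Schlickewei \cite{schlickewei}. Here $U$ is the hyperbolic plane.

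\begin{thm}[Theorem \ref{thm:main}]\label{intro:main}
Consider a four-dimensional family $\X\to S$ of K3 surfaces. Suppose that its general fibre has Picard number $16$ and transcendental lattice isometric to $U_\Q^2\oplus\langle a\rangle\oplus\langle b\rangle$, with integers $a,b<0$, and that its fibres have algebraic Kuga--Satake correspondence. Then $\X_s^k$ satisfies the Hodge conjecture for every $s\in S$ and every $k\geq1$.
\end{thm}

The proof in \cite{varesco} distinguishes four cases. Besides Zarhin's theorem and invariant theory, it uses Buskin's theorem on Hodge isometries \cite{buskin}, results of Lombardo, Markman, and Abdulali on abelian varieties of Weil type \cite{lombardo,markman,abdulali}, and a specialization argument for the determinant.

The closest earlier work, and the simplest proof known to us, is a preprint of OpenAI \cite[Thm.\ 1.1 and Sec.\ 2]{openai}. It shows, for any K3 surface, that the algebraicity of $\kappa$ implies the Hodge conjecture for all powers. (It also obtains the generalized Hodge conjecture, which we do not consider.) That proof embeds the exterior powers of $T$ into $\End(H)$ by alternating products of $\kappa$, constructs algebraic left inverses of these embeddings, and applies the Lefschetz $(1,1)$ theorem. It then splits into the two cases of Zarhin's theorem. In the totally real case the elements of $E$ are obtained by contracting volume tensors, and in the CM case from Buskin's theorem. The first fundamental theorems for $\mathrm{SO}$ and $\mathrm{GL}$ finish the argument.

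We also pass through this general implication, Theorem \ref{thm:criterion} below, and only its proof is new. Of the steps just listed we keep two: multiplying the operators $\kappa(v)$, and the Lefschetz $(1,1)$ theorem. All the others are replaced by the proof of Theorem \ref{intro:words}, which is self-contained linear algebra with no case distinction.

\subsection{Outline of the argument}
Let $\varphi\colon T(1)^{\otimes n}\to\End(H)$ be a morphism of Hodge structures. Contracting one of its arguments against $\kappa$ gives a morphism with $n-1$ arguments, to which induction applies. We multiply the missing argument back in, with suitable Hodge endomorphisms inserted, and sum over the arguments. The result is $(2n+\frac12\Omega)\circ\varphi$, where $\Omega$ is a Casimir operator. Since $\Omega$ is positive semi-definite, every morphism arises in this way.

The computation is of the same kind as the Weitzenb\"ock formula and Parthasarathy's formula for the square of a Dirac operator \cite{parthasarathy}. Lemma \ref{lem:projection}, which supplies the endomorphisms to be inserted, exploits $h^{2,0}=1$, as Zarhin's theorem does. Before \cite{openai}, isogenies of Kuga--Satake varieties were used to produce cycles in \cite{similarities}, and products of the $\kappa(v)$ appear in \cite[Sec.\ 3]{floccari}.

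\section{Kuga--Satake varieties and algebraic classes}
This section fixes the notation and constructs the only cycles that we need.

\subsection{The transcendental lattice}
Let $T=\mathrm{NS}(X)_\Q^\perp\subseteq H^2(X,\Q)$. Let $q$ be the intersection form on $T$, which is non-degenerate, and let $\omega$ span $H^{2,0}(X)$. For a $\Q$-subspace $T'\subseteq T$,
\begin{equation}\label{eq:minimal}
\omega\in T'_\C\quad\Longrightarrow\quad T'=T.
\end{equation}
Indeed, a class in $T$ orthogonal to $T'$ is orthogonal to $\omega$ and $\bar\omega$, so it lies in $\mathrm{NS}(X)_\Q\cap T=0$.

\subsection{The Kuga--Satake correspondence}
The Kuga--Satake variety is an abelian variety $A$ for which $H\coloneqq H^1(A,\Q)$ is the even Clifford algebra of $T$. Put
\[
M\coloneqq\End_\Q(H),\qquad B\coloneqq\End_{\mathrm{Hdg}}(H)\subseteq M.
\]
For a fixed non-isotropic $v_0\in T$, the formula $\kappa(v)(x)=vxv_0$ defines a morphism of Hodge structures $\kappa\colon T(1)\to M$, see \cite[Ch.\ 4, Prop.\ 2.6]{huybrechts} or \cite[Prop.\ 6.3]{vangeemen}. The only other property of the construction that we use is immediate from this formula: for a constant $c\in\Q^*$,
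\begin{equation}\label{eq:square}
\kappa(v)^2=c\,q(v,v)\,\mathrm{id}_H\qquad\text{for all }v\in T.
\end{equation}

Let $d=\dim A$, let $h$ be an ample class on $A$, and put $\psi(x,y)\coloneqq\int_Axyh^{d-1}$ for $x,y\in H$. We identify $H\otimes H\subseteq H^2(A^2,\Q)$ with $M(-1)$ by $x\otimes y\mapsto\psi(y,\cdot)\,x$. Then $\kappa$ is induced by a unique class
\[
K\in T\otimes H\otimes H\subseteq H^4(X\times A^2,\Q).
\]
The \textit{Kuga--Satake correspondence is algebraic} if $K$ is an algebraic class. Using another polarization of $H$ in place of $\psi$ does not affect this condition: it changes $K$ by an invertible element of $B$ acting on one factor $H$, that is, by a rational multiple of an isogeny of $A$.

\begin{defn}
A \textit{word of length} $n\geq0$ is a multilinear map $T^n\to M$ of the form
\[
W(v_1,\ldots,v_n)=\beta_0\,\kappa(v_{\sigma(1)})\,\beta_1\cdots\kappa(v_{\sigma(n)})\,\beta_n,\qquad\sigma\in\mathfrak S_n,\quad\beta_i\in B.
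\]
\end{defn}

\begin{lem}\label{lem:trace}
If $K$ is algebraic, then for every word $W$ of length $n$ there is an algebraic class $Z\in T^{\otimes n}\subseteq H^{2n}(X^n,\Q)$ with
\[
\tr W(v_1,\ldots,v_n)=\int_{X^n}Z\cdot(v_1\otimes\cdots\otimes v_n)\qquad\text{for all }v_i\in T.
\]
\end{lem}
\begin{proof}
Let $p_1,\ldots,p_m\colon A^m\to A$ be the projections, and put $p_{m+1}=p_1$. For $f_1,\ldots,f_m\in M$ we have
\[
\tr(f_1\cdots f_m)=-\int_{A^m}\prod_{k=1}^m\bigl((p_k,p_{k+1})^*f_k\cdot p_k^*h^{d-1}\bigr),
\]
since for $f_k=x_k\otimes y_k$ both sides equal $\psi(y_1,x_2)\psi(y_2,x_3)\cdots\psi(y_m,x_1)$. Apply this to the $m=2n+1$ factors of $W$. Each $\beta_i$ is a rational $(1,1)$-class on $A^2$, hence algebraic. Form the same integrand on $X^n\times A^m$, with $\kappa(v_i)$ replaced by $K$, pulled back from the $i$-th copy of $X$ and the same two copies of $A$. Let $-Z$ be its push-forward to $X^n$. Then $Z$ is algebraic, it lies in $T^{\otimes n}$ because $K\in T\otimes H\otimes H$, and the projection formula gives the stated equality.
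\end{proof}

\section{Generators of the spaces of Hodge morphisms}
No algebraicity is assumed in this section. Its goal is the following statement.

\begin{thm}\label{thm:words}
For every $n\geq0$, the space $\mathcal H_n$ of morphisms of Hodge structures $T(1)^{\otimes n}\to M$ is spanned by the words of length $n$.
\end{thm}

\subsection{The Hodge Lie algebra and its Casimir operator}
Equip $M$ with the symmetric form $(f,g)\coloneqq\tr(fg)/\dim H$. It satisfies
\[
(xf,g)=(x,fg),\qquad([x,f],g)=(x,[f,g]).
\]
By \eqref{eq:square}, this form pulls back to $cq$ on $T$. So $\kappa$ is injective. In this section we regard $T$ as a sub-Hodge structure of $M$, of weight zero, and write $v$ for $\kappa(v)$. Then
\begin{equation}\label{eq:clifford}
vw+wv=2(v,w)\qquad\text{for }v,w\in T.
\end{equation}

Let $J\in M_\R$ act as $\sqrt{-1}$ on $H^{1,0}$ and as $-\sqrt{-1}$ on $H^{0,1}$. A subspace $N\subseteq M$ is a sub-Hodge structure if and only if $N_\R$ is stable under $\ad J$. In that case $N^p\coloneqq N^{p,-p}$ is the eigenspace of $\ad J$ on $N_\C$ with eigenvalue $2p\sqrt{-1}$. Only $p=-1,0,1$ occur, and $(M^p,M^{p'})=0$ unless $p+p'=0$. We have $T^1=\C\omega$ and $T^{-1}=\C\bar\omega$. As $\omega$ kills $H^{1,0}$ and $\bar\omega$ kills $H^{0,1}$, relation \eqref{eq:clifford} shows that $[\omega,\bar\omega]$ acts on these two spaces as $2(\omega,\bar\omega)$ and $-2(\omega,\bar\omega)$. Hence
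\begin{equation}\label{eq:J}
[\omega,\bar\omega]\in\C^*J.
\end{equation}

Let $\s\subseteq M$ be the span of the commutators $[v,w]$ with $v,w\in T$. By \eqref{eq:clifford}, $[[v,w],u]=4(w,u)v-4(v,u)w$ for $u\in T$. Thus $[\s,T]\subseteq T$, and $\s$ is a Lie algebra. By \eqref{eq:J}, $J\in\s_\R$.

Let $\g$ be the smallest Lie subalgebra of $M$, over $\Q$, with $J\in\g_\R$. Let $R\subseteq M$ be the unital associative algebra generated by $\g$. The minimality of $\g$ has three consequences. First, $\g\subseteq\s$. Second, every $\varphi\in\mathcal H_n$ satisfies
\begin{equation}\label{eq:equivariant}
\sum_{i=1}^n\varphi(v_1,\ldots,[x,v_i],\ldots,v_n)=[x,\varphi(v_1,\ldots,v_n)]\qquad\text{for }x\in\g,
\end{equation}
because the $x\in\s$ with this property form a Lie algebra whose real span contains $J$. Third, the elements of $\g$ are skew-adjoint for $\psi$, because $J$ is.

Let $f^*$ be the adjoint of $f\in M_\R$ for the definite symmetric form $\psi(\cdot,J\cdot)$ on $H_\R$. Then $(f^*,g)$ is a Euclidean scalar product on $M_\R$. For $x\in\g_\R$, skew-adjointness gives
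\[
x^*=JxJ=-x-\tfrac12[J,[J,x]]\in\g_\R.
\]
So $\g_\R$ and $R_\R$ are stable under $*$, and therefore $(\cdot,\cdot)$ is non-degenerate on $\g$ and on $R$. Choose dual bases $(x_j)$ and $(x^j)$ of $\g$, and define the \textit{Casimir operator}
\[
\Omega\colon M\longrightarrow M,\qquad\Omega(f)\coloneqq\sum_j[x^j,[x_j,f]].
\]

\begin{lem}\label{lem:casimir}
For $n\geq1$, the operator $2n+\frac12\Omega$ is an automorphism of the Hodge structure $M$.
\end{lem}
\begin{proof}
The tensor $\sum_jx^j\otimes x_j$ is the inverse of the form $(\cdot,\cdot)$ on $\g$, so it is a Hodge class and is independent of the basis. Hence $\Omega$ is a morphism of Hodge structures, and we may compute it in a basis of $\g_\R$ which is orthonormal for the Euclidean scalar product. Then $x^j=x_j^*$, and $\ad x_j^*$ is the Euclidean adjoint of $\ad x_j$. Thus $\Omega$ is positive semi-definite.
\end{proof}

\subsection{The orthogonal projection onto $R$}
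Let $\pi\colon M=R\oplus R^\perp\to R$ be the projection.

\begin{lem}\label{lem:projection}
The map $\pi$ has the following properties.
\begin{itemize}
\item[(i)] There are finitely many $\beta_l,\beta_l'\in B$ with $\pi(f)=\sum_l\beta_lf\beta_l'$ for all $f\in M$.
\item[(ii)] $\pi(\s)\subseteq\g$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Both $R$ and $R^\perp$ are stable under left and right multiplication by $R$. So $\pi$, as an element of $\End_\Q(M)=M\otimes M^{\mathrm{op}}$, commutes with $R\otimes1$ and $1\otimes R^{\mathrm{op}}$. An element of $M$ commuting with $R$ commutes with $J$, and so belongs to $B$. Hence $\pi\in(B\otimes M^{\mathrm{op}})\cap(M\otimes B^{\mathrm{op}})=B\otimes B^{\mathrm{op}}$.

\smallskip

(ii) By \eqref{eq:minimal}, applied to $T'=\{v\in T\mid\pi([v,T])\subseteq\g\}$, it is enough to show that $\pi([\omega,T_\C])\subseteq\g_\C$. Let $\m$ be the orthogonal complement of $\g$ in $\s$. Then $\s=\g\oplus\m$ as Hodge structures, so $[\omega,T^0]=\s^1=\g^1\oplus\m^1$. Together with \eqref{eq:J}, this gives
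\[
[\omega,T_\C]=\C J\oplus\g^1\oplus\m^1.
\]
The first two summands lie in $\g_\C$ and are fixed by $\pi$. It therefore suffices to prove that any $[\omega,w]\in\m^1$, with $w\in T^0$, is orthogonal to $R$.

Let $V\subseteq T_\C$ be the submodule generated by $\omega$ under the adjoint action of $\g_\C$. We first check that $(V,w)=0$. The subalgebra $\g^0\oplus\g^1$ preserves the line $T^1=\C\omega$. By Poincar\'e--Birkhoff--Witt, $V$ is thus spanned by the elements $(\ad y_1)\cdots(\ad y_k)\,\omega$ with $k\geq0$ and $y_i\in\g^{-1}$. Such an element lies in $T^{1-k}$, so it is orthogonal to $w$ if $k\neq1$. If $k=1$, then $([y_1,\omega],w)=(y_1,[\omega,w])=0$ by the definition of $\m$.

Now let $r$ be a product of $k\geq0$ elements of $\g$. We show by induction on $k$ that $(r,uw)=0$ for all $u\in V$. Since $(u,w)=0$, relation \eqref{eq:clifford} gives $[u,w]=2uw$, and so
\[
2(r,uw)=(r,[u,w])=([r,u],w).
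\]
This vanishes if $k=0$. If $k>0$, move $u$ to the right in $ur$ by repeated use of the rule $ux=xu-[x,u]$ for $x\in\g$. This writes $[r,u]$ as a sum of terms $r'u'$, where $u'\in V$ and $r'$ is a product of fewer than $k$ elements of $\g$. Each term satisfies $(r'u',w)=(r',u'w)=0$ by induction. Taking $u=\omega$, we find that $[\omega,w]=2\omega w$ is orthogonal to $R$.
\end{proof}

\subsection{The induction}
Let $v,w\in T$. The element $\pi([v,w])$ lies in $\g$ by Lemma \ref{lem:projection}(ii), and its pairing with $x_j$ is $(x_j,[v,w])=([x_j,v],w)$. Since $vw$ and $wv$ equal $(v,w)\pm\frac12[v,w]$, we obtain
\begin{equation}\label{eq:pi}
\begin{aligned}
\pi(vw)&=(v,w)+\tfrac12\textstyle\sum_j([x_j,v],w)\,x^j,\\
\pi(wv)&=(v,w)-\tfrac12\textstyle\sum_j([x_j,v],w)\,x^j.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:words}]
Words belong to $\mathcal H_n$, because multiplication in $M$ is a morphism of Hodge structures. For $n=0$ the theorem says that $\mathcal H_0=B$, which holds by definition. Let $n\geq1$, assume the theorem for $n-1$, and take $\varphi\in\mathcal H_n$. Write
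\[
\varphi_i(u)\coloneqq\varphi(v_1,\ldots,v_{i-1},u,v_{i+1},\ldots,v_n).
\]
Choose dual bases $(e_k)$ and $(e^k)$ of $T$ for $(\cdot,\cdot)$, and consider
\[
\Phi(v_1,\ldots,v_n)\coloneqq\sum_{i=1}^n\sum_k\Bigl(\pi(v_ie^k)\,\varphi_i(e_k)+\varphi_i(e_k)\,\pi(e^kv_i)\Bigr).
\]
We evaluate $\Phi$ in two ways. By Lemma \ref{lem:projection}(i),
\[
\Phi=\sum_{i,l}\beta_l\,v_i\Bigl(\sum_ke^k\beta_l'\,\varphi_i(e_k)\Bigr)+\sum_{i,l}\Bigl(\sum_k\varphi_i(e_k)\,\beta_l\,e^k\Bigr)v_i\,\beta_l'.
\]
As $\sum_ke^k\otimes e_k$ is a Hodge class, each inner sum is an element of $\mathcal H_{n-1}$ in the variables other than $v_i$. By induction it is a sum of words in these variables. Hence $\Phi$ is a sum of words of length $n$.

On the other hand, \eqref{eq:pi} and then \eqref{eq:equivariant} give
\[
\Phi=\sum_{i=1}^n\Bigl(2\varphi_i(v_i)+\tfrac12\sum_j\bigl[x^j,\varphi_i([x_j,v_i])\bigr]\Bigr)=\bigl(2n+\tfrac12\Omega\bigr)\circ\varphi.
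\]
By Lemma \ref{lem:casimir}, the map $\varphi\mapsto\Phi$ is therefore a bijection of $\mathcal H_n$ onto itself. So every element of $\mathcal H_n$ is a sum of words.
\end{proof}

\section{Powers of K3 surfaces and families of Picard number 16}
It remains to combine the two previous sections. We first recover the part of \cite[Thm.\ 1.1]{openai} that concerns the usual Hodge conjecture.

\begin{thm}\label{thm:criterion}
If a K3 surface $X$ has algebraic Kuga--Satake correspondence, then $X^k$ satisfies the Hodge conjecture for every $k\geq1$.
\end{thm}
\begin{proof}
The cohomology of $X$ is the direct sum of $T$ and a subspace with a basis of algebraic classes. By the K\"unneth formula, a Hodge class on $X^k$ is thus a sum of terms which, up to the order of the factors, are exterior products of such basis elements with a Hodge class $\alpha\in T^{\otimes n}$, for some $n\leq k$. So we need only show that $\alpha$ is algebraic. The map
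\[
\varphi(v_1,\ldots,v_n)\coloneqq\Bigl(\int_{X^n}\alpha\cdot(v_1\otimes\cdots\otimes v_n)\Bigr)\,\mathrm{id}_H
\]
belongs to $\mathcal H_n$, hence is a sum of words by Theorem \ref{thm:words}. Taking traces and applying Lemma \ref{lem:trace}, we get an algebraic class $Z\in T^{\otimes n}$ which has the same intersection numbers with $T^{\otimes n}$ as $(\dim H)\,\alpha$. The intersection form on $T^{\otimes n}$ is non-degenerate, so $\alpha=Z/\dim H$.
\end{proof}

\begin{thm}[{\cite[Thm.\ 0.2]{varesco}}]\label{thm:main}
Consider a four-dimensional family $\X\to S$ of K3 surfaces. Suppose that its general fibre has Picard number $16$ and transcendental lattice isometric to $U_\Q^2\oplus\langle a\rangle\oplus\langle b\rangle$, with integers $a,b<0$, and that its fibres have algebraic Kuga--Satake correspondence. Then $\X_s^k$ satisfies the Hodge conjecture for every $s\in S$ and every $k\geq1$.
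\end{thm}
\begin{proof}
Theorem \ref{thm:criterion} places no condition on the Picard number or on the endomorphism field, so it applies to every fibre.
\end{proof}

\begin{rmk}\label{rmk:general}
For a smooth projective family over a smooth connected variety $S$, the hypothesis is needed only for the very general fibre. Indeed, after a finite \'etale base change, the transcendental lattices of the very general fibres extend to a variation of Hodge structures $\mathcal T$, and the Kuga--Satake construction for $\mathcal T$ gives an abelian scheme $\mathscr A\to S$, see \cite[Sec.\ 5]{deligne}. The maps $\kappa_s\colon\mathcal T_s(1)\to\End(H^1(\mathscr A_s,\Q))$ are induced by a flat family of classes on $\X_s\times\mathscr A_s^2$. By the properness of relative Hilbert schemes, the locus where this class is algebraic is a countable union of closed subvarieties. It contains the very general point, so it is all of $S$. The projector onto $T(\X_s)\subseteq\mathcal T_s$ is algebraic, hence so is the restriction of $\kappa_s$ to $T(\X_s)$. This restriction is a morphism of Hodge structures satisfying \eqref{eq:square}, which is all that the proof of Theorem \ref{thm:criterion} requires.
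\end{rmk}

We close with cases in which the hypothesis is known. They play no role in the proofs above.

\begin{exmp}[\textit{Two explicit families}]
The Kuga--Satake correspondence was shown to be algebraic by Paranjape \cite{paranjape} for resolved double planes branched over six general lines, and by Ingalls, Logan, and Patashnick \cite{ilp} for the resolutions of general K3 surfaces in $\mathbb P^4$ with $15$ nodes. These are the two families to which the theorem is applied in \cite{varesco}.
\end{exmp}

\begin{exmp}[\textit{K3 surfaces attached to varieties of generalized Kummer type}]
Floccari \cite[Thm.\ 5.11]{floccari} proves that the Kuga--Satake correspondence is algebraic whenever $T$ embeds isometrically into $U_\Q^3\oplus\langle-m\rangle$ for a positive integer $m$. He deduces the Hodge conjecture for the powers of these surfaces from \cite{varesco}. Theorem \ref{thm:criterion} can be used for that last step instead.
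\end{exmp}

\end{document}
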